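\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lift}{\textsc{Lift}}

\title{Deterministic Negative-Weight Shortest Paths\\ in Nearly Linear Time via a Single Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that single-source shortest paths with integer weights in $\{-W,\dots,W\}$ can be computed deterministically in nearly linear time, a theorem of Haeupler, Jiang, and Saranurak and, independently, of Li. Our algorithm returns all distances or a negative cycle in $O(m\log^4 n\log(nW))$ time.

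The simplification comes from asking less of each scaling step. If a step only has to shrink the most negative weight by a factor $1-1/\Theta(\log^2 n)$, then it only has to handle walks that are much shorter than the diameter. All such walks move forward through one list of overlapping vertex sets, so it is enough to run Dijkstra's algorithm once on each set. No Bellman--Ford rounds or graphs of vertex copies are needed.
\end{abstract}

\section{Introduction}

An instance of negative-weight single-source shortest paths (SSSP) is a directed graph with $n$ vertices, $m$ edges, weights $w(e)\in\{-W,\dots,W\}$, and a source $s$. An algorithm must return either the distances from $s$ to all vertices or a cycle of negative weight.

Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNW22} found the first nearly linear algorithm. Like its faster successors~\cite{BCF23,LMR25}, it is randomized. In 2025, Haeupler, Jiang, and Saranurak~\cite{HJS25} gave a deterministic algorithm with running time $O(m\log^8 n\log(nW))$. Independently, Li~\cite{Li25} obtained $O((m+n\log\log n)\log^3 n\log(nW))$, and Duong~\cite{Duo26} has since removed a factor of $\log n$ by refining Li's decomposition. Li's proof is the simplest of the three.

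\paragraph{Our result.}
We prove the main theorem of~\cite{HJS25}, with a smaller exponent, by a simpler argument.

\begin{theorem}[Deterministic SSSP]\label{thm:main}
Negative-weight SSSP can be solved deterministically in $O(m\log^4 n\log(nW))$ time.
\end{theorem}

The bounds in~\cite{Li25,Duo26} are better than this one; our contribution is the proof. It includes the scaling reduction and the recovery of negative cycles, and it assumes nothing beyond Dijkstra's algorithm with a binary heap.

\paragraph{The Lifting Problem.}
Our scaling step is the following problem about \emph{non-negative} lengths.

\begin{problem}[Lifting with gap $K$]\label{prob:lift}
Given an $n$-vertex directed graph of bounded degree with integer lengths $\ell\ge0$, output either
\begin{itemize}[nosep]
\item a function $f:V\to\{-n,\dots,0\}$ with $\ell(u,v)+f(u)-f(v)\ge1$ for every edge $(u,v)$, or
\item a cycle $C$ with $\ell(C)<K|C|$.
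\end{itemize}
\end{problem}

Such an $f$ exists exactly when every cycle has mean length at least $1$, so this is a $K$-approximate test for the minimum cycle mean. SSSP reduces to $O(K\log(nW))$ instances of it (Lemma~\ref{lem:reduction}).

\paragraph{Previous Solutions: Constant Gap, Many Passes.}
The earlier algorithms shrink the most negative weight by a constant factor in each step, which corresponds to a constant gap. They must therefore handle walks about as long as the diameter. Such a walk can cross their decompositions backwards a polylogarithmic number of times. To accommodate these crossings, \cite{HJS25} builds a graph of vertex copies, the \emph{path cover}, and stacks $\Theta(\log^6 n)$ replicas of it. Li~\cite{Li25} counts the crossings by coloring the walk, and runs $\Theta(\log^2 n)$ rounds of a Bellman--Ford/Dijkstra hybrid on an auxiliary graph of copies. Both decompositions also have a separate three-part construction, with its own size and covering analysis, for the case that a ball is large.

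\paragraph{One Pass via a Larger Gap.}
With a gap of $\Theta(\log^2 n)$, any negative walk long enough to cross backwards already closes up into a cycle that Problem~\ref{prob:lift} accepts as an answer. So there are no crossings to count, and one forward pass replaces the machinery above. The decomposition is a single carving loop, with no three-part construction.

\begin{theorem}[Lifting]\label{thm:lift}
Lifting with gap $K=9\lceil\log n\rceil^2$ can be solved deterministically in $O(n\log^2 n)$ time.
\end{theorem}

\paragraph{Related works.}
We have not seen a larger gap used in this way, but the other ingredients are known. Potentials go back to~\cite{Joh77}, and our scaling adapts~\cite{Gol95,BNW22}. Shrinking an error by a factor close to $1$ per round is familiar from cycle canceling~\cite{GT89}. Ball growing is classical~\cite{Awe85,LR99}. Growing two balls in lockstep and duplicating a thin outer layer is the basic step of both~\cite{HJS25} and~\cite{Li25}; the latter traces the duplication to~\cite{Fin18}. Our ordered cover is one level of the layered construction in~\cite{HJS25}, and such covers are explicit in~\cite{Duo26}. Remembering one center and then carving only far from it follows the deterministic edge-cutting decomposition of Bringmann, Fischer, Haeupler, and Latypov~\cite{BFHL25}. Recursing on size or weak diameter, and closing a long negative walk into a cycle, follow~\cite{FHLRS25,LM24,Li25}.

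\section{Overview}

We sketch Theorem~\ref{thm:lift}. Give each edge the \emph{cost} $c=\ell-1$. The natural choice for $f(v)$ is the least cost of a walk ending at $v$. The one-vertex walk costs $0$, so only walks of negative cost matter. Suppose the current vertex set has diameter at most $D$, and let $\rho=\Theta(D/\log^2 n)$.

\paragraph{Long walks.}
If a walk has negative cost and length above $\rho$, then it has more than $\rho$ edges. Returning to its start adds length at most $D$, which is $O(\log^2 n)$ per edge. The resulting closed walk contains a cycle that we may output.

\paragraph{Short walks.}
Grow a ball in layers of width $\rho$ until its last layer is thin, and call the rest of it the core. A walk of length at most $\rho$ that enters the core cannot leave the ball afterwards. We record the ball, delete the core, and repeat. This gives a list of slightly overlapping sets through which every short walk moves in order. Each set has half the size or half the diameter, so we solve it recursively. Its solution makes its costs non-negative, and one run of Dijkstra's algorithm per set then accounts for all short walks.

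\section{Preliminaries}

Logarithms are to base $2$. Arithmetic on $O(\log(nW))$-bit integers takes constant time.

\paragraph{Graphs and walks.}
Graphs are directed, and $G[X]$ is the subgraph induced by $X$. A walk may repeat vertices and edges; paths and cycles may not. For a walk $P$ and a function $x$ on edges, $|P|$ is the number of edges and $x(P)$ is the sum of $x$ over them, both with multiplicity. A closed walk splits into cycles in linear time, and its mean length is a weighted average of theirs.

\paragraph{Graph distance.}
Distances $\dist_G(u,v)$ refer to the lengths $\ell$ unless another function is named. The \emph{weak diameter} of $X\subseteq V(G)$ is $\max_{u,v\in X}\dist_G(u,v)$. It is measured in all of $G$, so passing to a subset cannot increase it.

\paragraph{Bounded degree.}
As usual, the input has no isolated vertices or parallel edges, so $n/2\le m\le n^2$. The following standard fact is proved in Appendix~\ref{app:basic}.

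\begin{lemma}\label{lem:degree}
SSSP reduces in $O(m)$ time to SSSP with the same $W$ on a graph with $2m$ vertices and maximum total degree $3$.
\end{lemma}

From now on $G$ has bounded degree and $n\ge2$ vertices, and we put
\[
\lambda=\lceil\log n\rceil,\qquad L=\lambda^2 .
\]

\section{Ordered Covers via Ball Carving}

In this section $G$ has lengths $\ell\ge0$.

\subsection{Definitions and the Main Theorem}

\begin{definition}[Covering a walk]
A list $(X_1,\dots,X_t)$ of vertex sets \emph{covers} a walk if the vertex sequence of the walk can be cut into consecutive, possibly empty, blocks $P_1,\dots,P_t$ with all vertices of $P_i$ in $X_i$.
\end{definition}

\begin{theorem}[Ordered cover]\label{thm:cover}
Given a nonempty set $X\subseteq V$ and an integer $\rho\ge1$, one can compute in $O(|X|\log n)$ time a list $(X_1,\dots,X_t)$ of nonempty subsets of $X$ such that
\begin{enumerate}[(a),nosep]
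\item the list covers every walk in $G[X]$ of length at most $\rho$;
\item each $X_i$ has at most $|X|/2$ vertices or has weak diameter at most $4L\rho$;
\item $\sum_i|X_i|\le(1+1/\lambda)|X|$.
\end{enumerate}
\end{theorem}

\subsection{The Algorithm}

For $z\in R\subseteq X$, let $B_j=\{v\in R:\dist_{G[R]}(z,v)\le j\rho\}$, and take the least $j\ge0$ with
\[
|B_{j+1}|\le(1+1/\lambda)|B_j| .
\]
We call $B_{j+1}$ the \emph{out-ball} of $z$ in $R$, and $B_j$ its \emph{core}. The \emph{in-ball} and its core are defined in the same way from distances to $z$. Both balls have radius at most $L\rho$, since $j\ge L$ would give $|B_L|>(1+1/\lambda)^{\lambda^2}\ge2^\lambda\ge n$.

Start with $R=X$, $M=\emptyset$, and two empty lists \emph{Front} and \emph{Back}. While $R\setminus M$ is nonempty, do the following.
\begin{enumerate}
\item Pick $z\in R\setminus M$. Let $B$ be the smaller of its out-ball and in-ball in $R$, and let $A$ be the core of $B$.
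\item \textbf{(Carve)} If $|B|\le|X|/2$, remove $A$ from $R$. Append $B$ to \emph{Front} if it is the in-ball, and prepend it to \emph{Back} if it is the out-ball.
\item \textbf{(Mark)} Otherwise, set $M=\{v\in X:\dist_{G[X]}(z,v)\le2L\rho\text{ and }\dist_{G[X]}(v,z)\le2L\rho\}$.
\end{enumerate}
Output \emph{Front}, then $R$ if it is nonempty, then \emph{Back}.

\subsection{Correctness}

\begin{lemma}\label{lem:once}
Mark is executed at most once.
\end{lemma}
\begin{proof}
Suppose it is executed for $z$ and next for $z'$. The out-ball of $z$ and the in-ball of $z'$ each contain more than half of $X$, so they intersect. Hence $\dist_{G[X]}(z,z')\le2L\rho$, and symmetrically $\dist_{G[X]}(z',z)\le2L\rho$. Thus $z'$ was in $M$ and could not have been picked.
\end{proof}

Every Carve removes $z$ from $R$, so the loop terminates.

\paragraph{Covering short walks.}
For each value taken by $R$, let $\mathcal S(R)$ be the part of the output formed by the final remainder and the balls carved from that moment on. We show by backward induction that $\mathcal S(R)$ covers every walk in $G[R]$ of length at most $\rho$. Taking $R=X$ then gives (a).

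The claim is trivial for the final $R$. If an out-ball $B$ with core $A$ is carved from $R$, then $\mathcal S(R)$ is $\mathcal S(R\setminus A)$ followed by $B$. Cut the walk just before its first vertex in $A$, or at its end if there is none. The first part avoids $A$, so $\mathcal S(R\setminus A)$ covers it. The second part, if nonempty, starts in $A$ and has length at most $\rho$ in $G[R]$, so it stays in $B$. For an in-ball, $B$ precedes $\mathcal S(R\setminus A)$, and we cut just after the last vertex in $A$ instead.

\paragraph{Bounding diameter.}
Carved balls have at most $|X|/2$ vertices. The final $R$ lies in $M$, and any two vertices of $M$ are joined through its center by a walk of length at most $4L\rho$. This proves (b).

\subsection{Size and Time Complexity}

The removed cores and the final $R$ partition $X$, and $|B|\le(1+1/\lambda)|A|$ for each carved ball. This proves (c).

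Dijkstra's algorithm identifies a ball after settling exactly its vertices. In Step~1 we run the forward and backward searches alternately, one vertex at a time, and stop as soon as one has finished. As degrees are bounded, this finds the smaller ball $B$ in $O(|B|\log n)$ time, including the time to reset the search data. By (c), the iterations that carve take $O(|X|\log n)$ time in total. So does the one iteration that marks. Since $R\setminus M$ only shrinks, a single scan of $X$ supplies all choices of $z$. This completes the proof of Theorem~\ref{thm:cover}.

\section{Deterministic Negative-Weight SSSP}

We prove Theorem~\ref{thm:lift} in Sections~\ref{sec:alg}--\ref{sec:time} and the following reduction in Section~\ref{sec:scaling}.

\begin{lemma}\label{lem:reduction}
For any integer $K\ge1$, SSSP on an $n$-vertex graph of bounded degree reduces to $O(K\log(nW))$ instances of lifting with gap $K$ on the same graph. The additional work is $O(n)$ per instance and one run of Dijkstra's algorithm.
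\end{lemma}

With $K=9L$, Theorem~\ref{thm:lift} and Lemma~\ref{lem:reduction} solve bounded-degree SSSP in $O(n\log^4 n\log(nW))$ time. Theorem~\ref{thm:main} follows by Lemma~\ref{lem:degree}.

\subsection{An Algorithm for Lifting}\label{sec:alg}

Let $K=9L$. First add to $G$ a cycle through all vertices whose edges have length $Kn$. A cycle of mean length below $K$ has total length below $Kn$ and so uses no new edge. Hence either kind of answer for the new graph is an answer for the old one. All distances are now at most $Kn^2$.

Let $c=\ell-1$. Labels $f$ \emph{satisfy} an edge $(u,v)$ if $f(v)\le f(u)+c(u,v)$, and our goal is to satisfy every edge. To \emph{relax} $(u,v)$ is to set $f(v)\gets\min\{f(v),f(u)+c(u,v)\}$. The next lemma is Dijkstra's algorithm with a potential; its proof is in Appendix~\ref{app:basic}.

\begin{lemma}[Dijkstra pass]\label{lem:pass}
Let $Y\subseteq X$, let $f$ be any labels on $X$, and suppose we know labels $g$ on $Y$ that satisfy all edges of $G[Y]$. In $O(|Y|\log n)$ time, using $O(|Y|)$ relaxations, we can make $f$ satisfy every edge of $G[X]$ whose tail is in $Y$.
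\end{lemma}

The procedure $\Lift(X,\rho)$ takes a power of two $\rho\ge1$ and a nonempty set $X$ of \emph{weak diameter at most $8L\rho$}. It returns labels satisfying all edges of $G[X]$, or halts the whole algorithm with a cycle. We call $\Lift(V,2^{2\lambda+1})$, which is allowed because $Kn^2\le8L\cdot2^{2\lambda+1}$.

\begin{enumerate}
\item Set $f(v)=0$ for all $v\in X$.
\item \textbf{(Sweep)} If $\rho>1$, compute $(X_1,\dots,X_t)$ by Theorem~\ref{thm:cover}. For $i=1,\dots,t$:
\begin{enumerate}[nosep]
\item let $g=\Lift(X_i,\rho)$ if $|X_i|\le|X|/2$, and $g=\Lift(X_i,\rho/2)$ otherwise;
\item update $f$ by a Dijkstra pass on $X_i$ using $g$.
\end{enumerate}
\item \textbf{(Check)} If $f$ satisfies every edge of $G[X]$, return $f$. Otherwise halt with the cycle from Lemma~\ref{lem:cycle}.
\end{enumerate}

The labels $f$ change only by relaxations. So $f\le0$, and each $f(v)$ is the cost of a walk in $G[X]$ ending at $v$. To recover these walks, whenever a relaxation of $(u,v)$ lowers $f(v)$, we give $v$ a new record containing this edge and a pointer to the current record of $u$. Old records are kept unchanged. There are $O(|X|)$ records, so each walk has $O(|X|)$ edges.

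\subsection{Correctness}

The recursive calls meet the diameter requirement. A small $X_i$ inherits it from $X$, and a large one has weak diameter at most $4L\rho=8L(\rho/2)$ by Theorem~\ref{thm:cover}(b). A call that returns has checked its labels, so Lemma~\ref{lem:pass} applies in each pass.

\begin{lemma}\label{lem:sweep}
If $\rho>1$, then after the sweep, $f(v)\le c(P)$ for every walk $P$ in $G[X]$ that ends at $v$ and has $\ell(P)\le\rho$.
\end{lemma}
\begin{proof}
Cut $P$ into blocks $P_1,\dots,P_t$ by Theorem~\ref{thm:cover}(a). Call a position of $P$ \emph{reached} if the label of its vertex is at most the cost of $P$ up to that position. The first position is reached initially, and a reached position stays reached. Suppose the first position of $P_i$ is reached before pass $i$. After that pass, every edge of $P$ with its tail in $P_i$ is satisfied. So all of $P_i$ is reached, as is the first position of the next nonempty block. By induction, the last position is reached.
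\end{proof}

\begin{lemma}\label{lem:cycle}
If the check fails, a cycle $C$ with $\ell(C)<K|C|$ can be found in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Let $(u,v)$ be an unsatisfied edge, and let $P$ be the recorded walk to $u$ followed by $(u,v)$. Then $c(P)<f(v)\le0$, so $\ell(P)<|P|$. We also have $|P|\ge\rho$. This is trivial for $\rho=1$, and for $\rho>1$ Lemma~\ref{lem:sweep} and $c(P)<f(v)$ force $\ell(P)>\rho$.

Use Dijkstra's algorithm in $G$ to find a shortest path $Q$ from $v$ to the start of $P$. Both ends lie in $X$, so $\ell(Q)\le8L\rho\le8L|P|$. Therefore
\[
\ell(P)+\ell(Q)<(8L+1)|P|\le K(|P|+|Q|).
\]
The closed walk $PQ$ has mean length below $K$, and hence so does one of its cycles.
\end{proof}

Finally, if the top call returns $f$, then no cycle has negative cost. Each $f(v)$ is then at least the cost of some path, so $-n\le f(v)\le0$, as Problem~\ref{prob:lift} requires.

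\subsection{Time Complexity}\label{sec:time}

The product $|X|\rho$ starts at no more than $2^{3\lambda+1}$, is always at least $1$, and at least halves in every recursive call. So the depth is at most $3\lambda+1$. By Theorem~\ref{thm:cover}(c), the sets at any one depth have total size at most $(1+1/\lambda)^{3\lambda+1}n\le e^4n$. A call spends $O(|X|\log n)$ time outside its recursive calls, and Lemma~\ref{lem:cycle} is used at most once. The total is $O(n\log^2 n)$, which proves Theorem~\ref{thm:lift}.

\subsection{From Lifting to SSSP}\label{sec:scaling}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $N=2Kn$. We maintain $\phi:V\to\mathbb Z$ and an integer $\Delta\ge0$ such that
\[
x(u,v):=Nw(u,v)+\Delta+\phi(u)-\phi(v)\ge0\qquad\text{for every edge }(u,v).
\]
Initially $\phi=0$ and $\Delta=NW$. While $\Delta\ge2K$, put $\delta=\lfloor\Delta/(2K)\rfloor$ and solve lifting for the lengths $\ell=\lfloor x/\delta\rfloor$.
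\begin{itemize}
\item If the answer is a cycle $C$, output it and stop. It has $w(C)<0$, because
\[
Nw(C)+\Delta|C|=x(C)<\delta(\ell(C)+|C|)<\delta(K+1)|C|\le\Delta|C| .
\]
\item If the answer is a function $f$, then $x(u,v)+\delta f(u)-\delta f(v)\ge\delta$ on every edge. So we may set $\phi\gets\phi+\delta f$ and $\Delta\gets\Delta-\delta$.
\end{itemize}
Since $\delta\ge\Delta/(4K)$, there are at most $4K\ln(nW)+1$ rounds. The values of $\delta$ sum to at most $NW$, so $|\phi|\le nNW$ throughout.

When the loop ends, $0\le\Delta|P|<N$ for every path or cycle $P$. Each cycle $C$ thus has $Nw(C)=x(C)-\Delta|C|>-N$, and by integrality $w(C)\ge0$. Each path $P$ from $s$ to $v$ has
\[
w(P)=\left\lfloor\frac{x(P)-\phi(s)+\phi(v)}{N}\right\rfloor .
\]
The right side is nondecreasing in $x(P)$, so a shortest path for $x$ is a shortest path for $w$. One run of Dijkstra's algorithm on $x\ge0$ gives all distances from $s$.
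\end{proof}

\appendix
\section{Two Standard Subroutines}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Replace each vertex of total degree $k$ by a directed cycle of $k$ new vertices and edges of weight $0$, and attach one of the $k$ edge ends to each new vertex. Distances are unchanged. Contracting these cycles turns a negative cycle of the new graph into a negative closed walk of the old one, and one of the cycles of that walk is negative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pass}]
Keep $Y$ in a heap with keys $f(u)-g(u)$. Repeatedly extract a vertex $u$ of least key and relax all edges of $G[X]$ leaving $u$. If such a relaxation lowers the label of some $v\in Y$, then its new key is
\[
f(u)+c(u,v)-g(v)\ge f(u)-g(u),
\]
because $g$ satisfies $(u,v)$. Thus vertices are extracted in nondecreasing order of key, and no label changes after its vertex is extracted. Every relaxed edge therefore remains satisfied until the end of the pass. Bounded degree gives $O(|Y|)$ relaxations and heap operations.
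\end{proof}

\end{document}
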